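\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{prop}[theo]{Proposition}

\def\C{\mathcal{C}}
\def\PP{\mathcal{P}}

\title{A short proof of the splitting-off theorem for $(2k,k)$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $2k$-edge-connected graph is $(2k,k)$-connected if the deletion of any one vertex leaves a $k$-edge-connected graph. Durand de Gevigney and Szigeti proved, for $k\geq 2$, that a vertex of even degree can be completely split off without losing this property if and only if there is no obstacle at that vertex. We give a short proof of their theorem. The main step shows that the requirements on the graph and on its vertex-deleted subgraphs can be met simultaneously as soon as each of them can be met separately. A single requirement is then handled by the classical splitting-off theorem of Lov\'asz.
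\end{abstract}

\section{Introduction}

All graphs in this paper are finite and undirected, and they may have loops and parallel edges. For a positive integer $k$, a graph $G$ on at least three vertices is \emph{$(2k,k)$-connected} when it is $2k$-edge-connected and each of its subgraphs $G-v$ is $k$-edge-connected. This is one of the mixed connectivities of Kaneko and Ota \cite{KO}.
\medskip

The interest in these graphs comes from orientations. Frank \cite{Frank95} conjectured, and Thomassen \cite{Thomassen} later proved, that the graphs with a $2$-vertex-connected orientation are exactly the $(4,2)$-connected ones. In the corresponding theory for edge-connectivity, the basic tool is the splitting-off theorem of Lov\'asz \cite{Lovasz}. It yields an inductive construction of the $2k$-edge-connected graphs and, as Frank \cite{Frank92} showed, a solution of the edge-connectivity augmentation problem.

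Jord\'an \cite{Jordan} obtained a splitting-off theorem for $(4,2)$-connectivity, in which a certain obstacle has to be excluded. Durand de Gevigney and Szigeti \cite{DS12,DS19} proved that, for every $k\geq 2$ and at any vertex of even degree, such an obstacle is the only thing that can prevent a complete splitting-off. From this theorem they derived a construction of the $(2k,k)$-connected graphs for even $k$ and a min-max formula for the augmentation problem. H\"orsch and Szigeti \cite{HS} turned their technique into an efficient augmentation algorithm.

The proof in \cite{DS12} splits off one pair of edges at a time. It requires a long case analysis of two blocking bi-sets (Lemma 4.2 there), a description, based on a theorem of Mader \cite{Mader}, of the graphs in which no pair can be split off (Theorem 6.1), and a study of the obstacles that a splitting-off may create (Lemma 6.2).
\medskip

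We give a proof that needs none of these three steps. We start from a complete splitting-off that preserves $2k$-edge-connectivity, and we repair the vertex-deleted subgraphs one after the other by exchanging the ends of two new edges. First, we show that an exchange across a small cut of $G-t$ harms neither $G$ nor any other subgraph $G-v$. Second, we show that the exchange can be chosen so as to move closer to any given splitting-off that is good for $t$. Finally, we observe that a splitting-off that is good for $t$ exists unless $t$ is the center of an obstacle. The only result used without proof is the theorem of Lov\'asz.

Several ingredients are borrowed. Exchanging edges across a small cut goes back at least to Edmonds \cite{Edmonds}. The plan of first splitting off for edge-connectivity and then exchanging new edges was used by Ishii, Nagamochi and Ibaraki \cite{INI} to remove cut-vertices. Counting alternating cycles is a standard way to measure progress under exchanges; see Erd\H{o}s, Kir\'aly and Mikl\'os \cite{EKM}. The idea of applying an edge-connectivity theorem after deleting $t$, and the uncrossing in Section \ref{sec_obstacles}, are already present in \cite{DS12}. Our contribution is the reduction to one deleted vertex at a time, Theorem \ref{separately}.

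\section{Definitions}

Let $G=(V,E)$ be a graph. For disjoint sets $X,Y\subseteq V$, we write $d_G(X,Y)$ for the number of edges between $X$ and $Y$, and we put $d_G(X)=d_G(X,V\setminus X)$. The subgraph induced by $X$ is $G[X]$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. A subset of $V$ is \emph{non-trivial} if it is neither $\emptyset$ nor $V$. Thus $G$ is \emph{$\ell$-edge-connected} if $d_G(X)\geq\ell$ for all non-trivial subsets $X$ of $V$.

The letter $H$ is reserved for a graph $(V+s,E)$ with a distinguished vertex $s\notin V$. Loops at $s$ lie in no cut, so we assume that there are none. Let $S$ be the set of edges incident to $s$ and $N_H(s)$ the set of neighbors of $s$. We say that $H$ is \emph{$\ell$-edge-connected in $V$} if $d_H(X)\geq \ell$ for all non-trivial subsets $X$ of $V$. It is \emph{$(2k,k)$-connected in $V$} if $|V|\geq 3$, $H$ is $2k$-edge-connected in $V$ and, for each $v\in V$, $H-v$ is $k$-edge-connected in $V-v$. This is the bi-set condition of \cite{DS12} written out for walls of size $0$ and $1$; for larger walls that condition always holds.
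\medskip

A \emph{pairing} is a partition $P$ of $S$ into pairs. The \emph{complete splitting-off} defined by $P$ deletes $s$ and adds an edge $uv$ for each pair $\{su,sv\}$ of $P$. This edge is a loop if $u=v$. The resulting graph on $V$ is denoted by $H_P$. For $t\in V$, we call $P$ \emph{$t$-admissible} if $H_P-t$ is $k$-edge-connected. The pairing $P$ and its complete splitting-off are \emph{admissible} if $H_P$ is $(2k,k)$-connected. For $|V|\geq3$, this means that $H_P$ is $2k$-edge-connected and $P$ is $t$-admissible for all $t\in V$.

We also regard a pairing as a perfect matching on the vertex set $S$. For two pairings $P$ and $Q$, let $P+Q$ be the graph on $S$ formed by both matchings, where a common pair gives two parallel edges. Its components are cycles that alternate between $P$ and $Q$. We denote their number by $c(P,Q)$.

\section{Preliminaries}

We need two elementary inequalities.

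\begin{claim}
Let $G=(V,E)$ be a graph, $X,Y\subseteq V$, $t\in V$ and $Z\subseteq A\subseteq V-t$. Then
\begin{eqnarray}
d_G(X)+d_G(Y) & \geq & d_G(X\setminus Y)+d_G(Y\setminus X), \label{posimodular}\\
d_{G[A+t]}(Z) & \geq & d_G(Z)-d_{G-t}(A). \label{side}
\end{eqnarray}
\end{claim}
\begin{proof}
The left side of \eqref{posimodular} exceeds the right side by $2d_G(X\cap Y,V\setminus(X\cup Y))$. For \eqref{side}, an edge that leaves $Z$ and is not in $G[A+t]$ joins $A$ to $V\setminus(A+t)$, so it is counted by $d_{G-t}(A)$.
\end{proof}

We use the theorem of Lov\'asz \cite[Problem 6.53]{Lovasz} in the following form; see also \cite{Frank92}.

\begin{theo}[Lov\'asz]\label{lovasz}
Let $H=(V+s,E)$ be $\ell$-edge-connected in $V$, where $\ell\geq 2$ and $d_H(s)$ is even. Then there is a pairing $P$ such that $H_P$ is $\ell$-edge-connected.
\end{theo}

\section{Switchings}

\emph{Switching} two distinct edges $aa'$ and $bb'$, whose ends are given in this order, means replacing them by $ab$ and $a'b'$. Any of these four edges may be a loop. The first lemma says that a switching across a small cut of $G-t$ preserves all the other connectivity requirements.

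\begin{lemma}\label{safe}
Let $G=(V,E)$ be a $2k$-edge-connected graph, $t\in V$, and $\{A,B\}$ a partition of $V-t$ with $d_G(A,B)<k$. Let $G'$ arise from $G$ by switching two edges $aa'$ and $bb'$, where $a\in A$, $a'\in A+t$, $b\in B$ and $b'\in B+t$. Then
\begin{itemize}
\item[(a)] $G'$ is $2k$-edge-connected,
\item[(b)] for every $v\in V-t$, if $G-v$ is $k$-edge-connected then so is $G'-v$.
\end{itemize}
\end{lemma}
\begin{proof}
The graphs $G_A=G[A+t]-aa'$ and $G_B=G[B+t]-bb'$ are subgraphs of $G'$ whose only common vertex is $t$. By \eqref{side}, every non-empty set $Z\subseteq A$ satisfies
\[
d_{G_A}(Z)\geq d_G(Z)-d_G(A,B)-1\geq 2k-(k-1)-1=k.
\]
Hence $G_A$, and likewise $G_B$, is $k$-edge-connected.

Let $W=\emptyset$ for (a) and $W=\{v\}$ for (b). In both cases $G-W$ is $(2-|W|)k$-edge-connected, and we must prove the same for $G'-W$. Every cut has a side that avoids $t$, so it suffices to consider a non-empty set $X\subseteq V\setminus(W+t)$.

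Suppose that $X\cup W$ meets both $A$ and $B$. Then $2-|W|$ of the graphs $G_A$ and $G_B$ avoid $W$ and meet $X$. Each of them contains $t\notin X$, so each has at least $k$ edges leaving $X$. Thus $d_{G'-W}(X)\geq(2-|W|)k$.

Otherwise, by symmetry, $X\cup W\subseteq B$. Then $a,a'\notin X\cup W$, so $aa'$ does not leave $X$. If $bb'$ leaves $X$ in $G-W$, then $b$ or $b'$ is in $X$, and accordingly $ab$ or $a'b'$ leaves $X$ in $G'-W$. Thus $d_{G'-W}(X)\geq d_{G-W}(X)\geq(2-|W|)k$.
\end{proof}

The second lemma tells us which edges to switch. Its proof is the augmenting path argument of matching theory.

\begin{lemma}\label{closer}
Let $P$ and $Q$ be pairings in $H=(V+s,E)$, $t\in V$, and $\{A,B\}$ a partition of $V-t$ with $d_{H_P}(A,B)<d_{H_Q}(A,B)$. Then there is a pairing $P'$ such that $c(P',Q)=c(P,Q)+1$ and $H_{P'}$ arises from $H_P$ by switching two edges $aa'$ and $bb'$, where $a\in A$, $a'\in A+t$, $b\in B$ and $b'\in B+t$.
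\end{lemma}
\begin{proof}
Let $S_A$ and $S_B$ consist of the elements of $S$ that join $s$ to $A$ and to $B$, respectively. Call an edge of $P+Q$ \emph{crossing} if it joins $S_A$ to $S_B$. The crossing edges form a subgraph of $P+Q$ whose components are alternating paths and cycles. By assumption, $Q$ has more crossing edges than $P$. So one of these components is a path $R$ that begins and ends with an edge of $Q$. Since $R$ has odd length, it has one end $e=sa$ in $S_A$ and the other end $f=sb$ in $S_B$.

Let $e'=sa'$ and $f'=sb'$ be the partners of $e$ and $f$ in $P$. As $R$ is a component, neither $ee'$ nor $ff'$ is crossing. Hence $a'\in A+t$ and $b'\in B+t$, and $ee'$ and $ff'$ are distinct edges of $P$. Let $P'$ be obtained from $P$ by replacing them with $ef$ and $e'f'$. Then $H_{P'}$ arises from $H_P$ by switching $aa'$ and $bb'$.

The cycle of $P+Q$ through $R$ consists of $R$, the edges $ee'$ and $ff'$, and a path $R'$ between $e'$ and $f'$. In $P'+Q$ it is replaced by the two cycles $R+ef$ and $R'+e'f'$, while the other cycles do not change.
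\end{proof}

\section{Obstacles}\label{sec_obstacles}

Let $H=(V+s,E)$ be $(2k,k)$-connected in $V$, with $d_H(s)$ even, and let $t\in V$. A non-trivial subset $X$ of $V-t$ is \emph{$t$-tight} if $d_{H-t}(X)=k$. Following \cite{DS12}, we call $(t,\C)$ a \emph{$t$-star obstacle} at $s$, or simply an \emph{obstacle}, if
\begin{eqnarray}
& & d_H(s,t) \textrm{ is odd,} \label{odd}\\
& & \C \textrm{ is a family of $t$-tight sets, each meeting } N_H(s), \label{tight}\\
& & \textrm{the members of $\C$ are pairwise disjoint,} \label{disjoint}\\
& & \textrm{the members of $\C$ cover } N_H(s)-t. \label{cover}
\end{eqnarray}
In \cite{DS12}, a member $X$ of $\C$ is recorded as the bi-set $(X+t,X)$, and \eqref{tight} says exactly that these bi-sets are critical pairs with wall $\{t\}$.

The next lemma shows that a $t$-star obstacle concerns only the requirement at $t$.

\begin{lemma}\label{one_vertex}
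Let $H=(V+s,E)$ be $(2k,k)$-connected in $V$, where $k\geq 2$ and $d_H(s)$ is even, and let $t\in V$. A $t$-admissible pairing exists if and only if there is no $t$-star obstacle at $s$.
\end{lemma}
\begin{proof}
Let $(t,\C)$ be an obstacle and $P$ any pairing. By \eqref{odd}, $P$ contains a pair $\{st,su\}$ with $u\neq t$. By \eqref{cover}, $u$ lies in some $X\in\C$. Each new edge that leaves $X$ in $H_P-t$ uses its own edge of $H$ between $s$ and $X$, and none of them uses $su$. Hence $d_{H_P-t}(X)\leq d_{H-t}(X)-1=k-1$, and $P$ is not $t$-admissible.
\medskip

Conversely, suppose that no pairing is $t$-admissible. If $d_H(s,t)$ were even, we could apply Theorem \ref{lovasz} to $H-t$ with $\ell=k$ and pair the edges $st$ among themselves. This would give a $t$-admissible pairing, so \eqref{odd} holds.

If a vertex $u\in N_H(s)-t$ belonged to no $t$-tight set, then $H-t$ would remain $k$-edge-connected in $V-t$ after the deletion of one edge $su$, and the degree of $s$ would become even. We could apply Theorem \ref{lovasz} to this graph, pair $su$ with one edge $st$, and pair the other edges $st$ among themselves. This would again give a $t$-admissible pairing.

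So there is a family $\C$ satisfying \eqref{tight} and \eqref{cover}. Choose one with $\sum_{X\in\C}|X|$ minimum. Then each member contains a neighbor of $s$ that lies in no other member. For distinct $X,Y\in\C$, the sets $X\setminus Y$ and $Y\setminus X$ therefore meet $N_H(s)$, and \eqref{posimodular} gives
\[
2k=d_{H-t}(X)+d_{H-t}(Y)\geq d_{H-t}(X\setminus Y)+d_{H-t}(Y\setminus X)\geq k+k.
\]
Thus $X\setminus Y$ is $t$-tight and can replace $X$ in $\C$. By minimality, $X\cap Y=\emptyset$. Hence \eqref{disjoint} holds and $(t,\C)$ is an obstacle.
\end{proof}

\section{The splitting-off theorem}

We first combine the two lemmas on switchings.

\begin{theo}\label{separately}
Let $H=(V+s,E)$ be a graph with $|V|\geq3$ and $k$ a positive integer. Suppose that $H_P$ is $2k$-edge-connected for some pairing $P$ and that, for each $t\in V$, some pairing is $t$-admissible. Then there is an admissible pairing.
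\end{theo}
\begin{proof}
For $T\subseteq V$, let $\PP(T)$ be the set of pairings $P$ such that $H_P$ is $2k$-edge-connected and $P$ is $v$-admissible for all $v\in T$. We know that $\PP(\emptyset)\neq\emptyset$ and we want $\PP(V)\neq\emptyset$. So it suffices to show that $\PP(T)\neq\emptyset$ implies $\PP(T+t)\neq\emptyset$ for $t\in V\setminus T$.

Fix a $t$-admissible pairing $Q$ and choose $P\in\PP(T)$ with $c(P,Q)$ maximum. Suppose that $P$ is not $t$-admissible. Then $V-t$ has a partition into non-empty sets $A$ and $B$ with
\[
d_{H_P}(A,B)<k\leq d_{H_Q}(A,B).
\]
Let $P'$ be the pairing given by Lemma \ref{closer}. By Lemma \ref{safe}, applied to $G=H_P$, we have $P'\in\PP(T)$. But $c(P',Q)>c(P,Q)$, contrary to the choice of $P$. Hence $P\in\PP(T+t)$.
\end{proof}

The main theorem of \cite{DS12} now follows. It is stated there for $d_H(s)\geq4$, a restriction that the proof below does not need.

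\begin{theo}[Durand de Gevigney and Szigeti]\label{main}
Let $H=(V+s,E)$ be $(2k,k)$-connected in $V$, where $k\geq2$ and $d_H(s)$ is even. Then $H$ has an admissible complete splitting-off at $s$ if and only if it has no obstacle at $s$.
\end{theo}
\begin{proof}
An admissible pairing is $t$-admissible for every $t\in V$, so by Lemma \ref{one_vertex} it excludes all obstacles. Conversely, suppose that there is no obstacle. Lemma \ref{one_vertex} gives a $t$-admissible pairing for each $t\in V$, and Theorem \ref{lovasz} gives a pairing $P$ such that $H_P$ is $2k$-edge-connected. By Theorem \ref{separately}, there is an admissible pairing.
\end{proof}

In the statement of Theorem \ref{main} given in \cite{HS}, an obstacle must also have the property that one edge $st$ can be deleted. This property is automatic, as was shown in \cite[Proposition 5.1]{DS12}. We include a short proof so that both forms of the theorem are covered.

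\begin{prop}
Let $H=(V+s,E)$ be $(2k,k)$-connected in $V$, with $d_H(s)$ even, and let $(t,\C)$ be an obstacle at $s$. Then $H-st$ is $(2k,k)$-connected in $V$.
\end{prop}
\begin{proof}
Let $C\in\C$. By \eqref{side}, $H[C+t]$ is $k$-edge-connected. Moreover, $d_{H-t}(C)=k\leq d_{H-t}(V\setminus(C+t))$ gives $d_H(s,C)\leq d_H(s,V\setminus(C+t))$. Since $d_H(s,t)\geq1$, it follows that $d_H(s,C)<\frac12 d_H(s)$.

Let $W\subseteq V$ with $|W|\leq1$, and let $\{X,Y\}$ be a partition of $V\setminus W$ into non-empty sets with $t\in X$. We have to show that $d_{H-W}(X)>(2-|W|)k$. If $Y\cup W$ meets two members of $\C$, then at least $2-|W|$ of them avoid $W$ and meet $Y$. The corresponding graphs $H[C+t]$ provide $(2-|W|)k$ edges between $X$ and $Y$, and $st$ is one more edge leaving $X$. Otherwise, by \eqref{cover}, $d_H(s,Y\cup W)<\frac12 d_H(s)$. Then $d_H(s,X)>d_H(s,Y)$, and so $d_{H-W}(X)>d_{H-W}(Y)\geq(2-|W|)k$.
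\end{proof}

\end{document}
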